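# Exact laws for the horizons of a dark energy universe across the phantom barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the apparent and event horizons for an arbitrary equation of state $\omega(t)$ and any spatial curvature. The event horizon grows exactly when the average of $\omega$ over the remaining conformal time exceeds $-1$. Two distributions occur as the long-run growth rates of the two horizons if and only if they are in convex order. This gives an optimal bound on the fraction of time during which the event horizon can shrink, and a bound of the same form holds without symmetry. We also find necessary and sufficient conditions for the generalized second law on the event horizon, for any number of phantom crossings and every increasing entropy–area relation.

## 1. INTRODUCTION

Supernova observations show that the expansion of the universe is accelerating (Riess et al. 2004), and recent surveys suggest that the dark energy (DE) responsible may evolve (DESI Collaboration 2025). The candidates include quintessence, phantom fields (Caldwell 2002), quintom fields that cross the phantom barrier $\omega=-1$ (Feng et al. 2005) and holographic dark energy (HDE) (Li 2004). Such universes usually have both an apparent and an event horizon, and one may ask whether the generalized second law of thermodynamics (GSLT) holds on them.

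Davies (1988) proved that the event horizon does not shrink if $\rho+p\ge0$ throughout the future. Sadjadi (2006) proved the reverse statement for a flat phantom universe. Lesourd (2018) and Kontou and Sacchi (2023) found averaged conditions sufficient for the area theorem, and the latter also bounded the instantaneous rate of shrinking. Bousso (2005) showed that for constant $\omega$ the two horizons change at the same rate per Hubble time. Biswas, Mazumder and Chakraborty (2011), hereafter BMC, compared these rates in three DE models and tabulated the behavior of the horizons and of the GSLT on the two sides of the barrier.

The GSLT on the event horizon has also been tested in other particular models (Izquierdo and Pavón 2006; Wang et al. 2006). The closest general result is that of Sadjadi (2007). In a flat universe with Bekenstein entropy and temperature proportional to $H$, the law fails near a transition to a final phantom era. Yerokhin (2026) found a failure at the crossing in flat HDE models with generalized entropies.

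In the present work no DE model is assumed. Starting from an exact law for the event horizon (Theorem 1), we obtain the following results.

- We find all possible pairs of long-run growth rates of the two horizons (Theorem 2). This replaces the model-by-model comparison of BMC by a complete classification.
- We prove an optimal bound on how often a horizon can shrink, with no symmetry and no sign condition on the energy (Theorem 3).
- We determine which expansion histories respect the GSLT, for both usual definitions of horizon entropy, and give the optimal limit on the growth of the density in phantom eras (Theorems 4 and 5).

Section 2 contains the basic equations. Section 3 treats the evolution of the horizons and section 4 their thermodynamics. The conclusions are collected in section 5.

## 2. Basic equations

We write the Friedmann–Robertson–Walker (FRW) metric as

$$ds^2=-dt^2+a^2(t)\left[d\chi^2+\mathrm{sn}^2\chi\,d\Omega^2\right],\tag{1}$$

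where $\mathrm{sn}\,\chi=\sin\chi,\ \chi,\ \sinh\chi$ for $k=1,0,-1$. Let $\mathrm{cs}$ be the derivative of $\mathrm{sn}$, and put $\mathrm{ct}=\mathrm{cs}/\mathrm{sn}$. With $8\pi G=1$ the field equations are

$$H^2+\frac{k}{a^2}=\frac{\rho}{3},\qquad \dot H-\frac{k}{a^2}=-\frac12(\rho+p).\tag{2}$$

Here $\rho$ and $p=\omega\rho$ refer to the **total** matter. Following BMC we put

$$\alpha=\tfrac32(1+\omega).\tag{3}$$

We call $\omega>-1$ the quintessence era, which thus includes the radiation and dust eras, and $\omega<-1$ the phantom era.

The universe is considered on $[t_0,t_f)$, with $t_f\le\infty$, under three assumptions.

- **(A1)** $a$ is positive and of class $C^2$, and $\rho>0$.
- **(A2)** $a\to\infty$ as $t\to t_f$, and there is an event horizon. That is, $\chi_E(t)=\int_t^{t_f}dt'/a$ is finite, and is less than $\pi$ if $k=1$.
- **(A3)** $\omega$ is bounded above or bounded below.

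A Big Rip is allowed, and so is a bounce when $k=1$. For $k\le0$ the assumptions give $\dot a>\sqrt{-k}$.

The comoving radius $\chi_A>0$ of the apparent horizon is defined by $\mathrm{ct}\,\chi_A=\dot a$, with $\chi_A<\pi$ if $k=1$. Since $\mathrm{ct}^2+k=\mathrm{sn}^{-2}$, the area radii are

$$R_E=a\,\mathrm{sn}\,\chi_E,\qquad R_A=a\,\mathrm{sn}\,\chi_A=\sqrt{3/\rho}.\tag{4}$$

We use the conformal time $\eta=-\chi_E$. By (2), $d\dot a/d\eta=a\ddot a=(1-\alpha)/\mathrm{sn}^2\chi_A$. The derivative of $\mathrm{ct}$ is $-\mathrm{sn}^{-2}$, so the curvature drops out:

$$\frac{d\chi_A}{d\eta}=\alpha-1,\qquad \frac{dD}{d\eta}=-\alpha,\qquad D\equiv\chi_E-\chi_A.\tag{5}$$

For constant $\omega$ this is the familiar slope of the apparent horizon in a conformal diagram. Differentiating (4) gives

$$\dot R_A=\alpha HR_A,\qquad \dot R_E=\dot a\,\mathrm{sn}\,\chi_E-\mathrm{cs}\,\chi_E=\frac{\mathrm{sn}\,D}{\mathrm{sn}\,\chi_A}.\tag{6}$$

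Since $|D|<\pi$ when $k=1$, the sign of $\dot R_E$ is always that of $D$.

## 3. Evolution of the horizons and its consequences

### Case I: Arbitrary $\omega$ and arbitrary curvature

Define the averages over the remaining conformal time,

$$\bar\omega(t)=\frac1{\chi_E}\int_t^{t_f}\omega\,\frac{dt'}{a},\qquad \beta=\tfrac32(1+\bar\omega).\tag{7}$$

**Theorem 1.** *The integral in (7) converges, and*

$$\chi_A=(1-\beta)\chi_E,\qquad \dot R_E=\frac{\mathrm{sn}(\beta\chi_E)}{\mathrm{sn}\big((1-\beta)\chi_E\big)}.\tag{8}$$

*In particular $\dot R_E$ has the sign of $1+\bar\omega$.*

*Proof.* By (A3) and (5), $\chi_A$ plus a suitable multiple of $\eta$ is monotone. Hence $\chi_A$ has a limit, possibly infinite, as $\eta\to0$. If this limit were not zero, $d\ln a/d\eta=\mathrm{ct}\,\chi_A$ would be bounded above. Then $a$ would stay bounded, contrary to (A2).

So $\chi_A\to0$ and $D\to0$. Integrating (5) gives $D=\int_\eta^0\alpha\,d\eta'=\beta\chi_E$, and (8) follows from (6). ∎

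For $k=0$ this is the exact form of an integration that Sadjadi (2006) used as an inequality. It contains the theorems of Davies and Sadjadi for every $k$.

**Corollary 1.**

*(a) $\dot R_E$ has the sign of $R_E-R_A$ if $k\le0$, or if $k=1$ and $\chi_E+\chi_A<\pi$. The signs are opposite if $k=1$ and $\chi_E+\chi_A>\pi$.*

*(b) If $\dot R_E(t_1)\ge0>\dot R_E(t_2)$ with $t_1<t_2$, then $\dot R_E<0$ and $\omega>-1$ hold together at some intermediate time. The same is true with all the inequalities on $\dot R_E$ and $\omega$ reversed.*

*(c) $\dot R_E$ changes sign no more often than $1+\omega$.*

*Proof.* Part (a) follows from $R_E-R_A=2a\,\mathrm{cs}\frac{\chi_E+\chi_A}{2}\,\mathrm{sn}\frac D2$.

For (b), apply the mean value theorem to $D$ between its last zero before $t_2$ and $t_2$ itself.

For (c), let $D$ take alternating signs at $\eta_1<\dots<\eta_r$, and put $\eta_{r+1}=0$, where $D$ vanishes. By (5), $\alpha$ takes the sign of $D(\eta_i)$ somewhere in each interval $(\eta_i,\eta_{i+1})$. ∎

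The criterion $R_E>R_A$ of BMC therefore needs a correction in closed universes. For example, take $k=1$, $\omega=-2/3$ and $2\pi/3<\chi_E<\pi$. The universe expands and $\dot R_E=1$, although $R_E<R_A$.

### Case II: Variation over one Hubble time

At late times $H>0$. With $t_H=1/H$, equation (6) gives

$$\alpha_A\equiv t_H\frac{\dot R_A}{R_A}=\alpha,\qquad \alpha_E\equiv t_H\frac{\dot R_E}{R_E}=1-\frac{\mathrm{ct}\,\chi_E}{\mathrm{ct}\,\chi_A}.\tag{9}$$

Let $N=\ln a$ and define a second clock by $dn=d\eta/\chi_A$. For $k=0$ we have $dn=dN$ and $\alpha_E=\beta$. For any $k$, both radii $\chi_A,\chi_E$ tend to zero, so

$$\frac{dN}{dn}\to1,\qquad \frac{1-\alpha_E}{1-\beta}\to1.\tag{10}$$

By (5) and (8), $d\ln\chi_A/dn=\alpha-1$ and $d\ln\chi_E/dn=\beta-1$. Subtracting, we obtain the exact relation

$$\alpha=\beta+\frac{d}{dn}\ln(1-\beta).\tag{11}$$

A bounded function $F$ on $[0,\infty)$ has *long-run distribution* $\mu$ if

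$$\frac1L\int_0^L\Phi(F)\,dn\to\int\Phi\,d\mu\qquad(L\to\infty)$$

for every continuous $\Phi$. The distribution is unchanged if we add a bounded term that tends to zero, is integrable, or vanishes outside a set of density zero. By (10), it does not matter whether the clock is $n$ or $N$, or whether we use $\beta$ or $\alpha_E$.

We write $\nu\preceq\mu$, the *convex order*, if $\int\Phi\,d\nu\le\int\Phi\,d\mu$ for every convex $\Phi$. A universe will be called *regular* if $\omega$ and $R_E/R_A$ are bounded. By (7) and (8), $\beta$ then stays in a compact subset of $(-\infty,1)$.

**Theorem 2.** *Fix $k$. Let $\mu$ and $\nu$ be compactly supported probability measures, with $\nu$ supported in $(-\infty,1)$. There is a regular FRW universe in which $\alpha_A$ and $\alpha_E$ have long-run distributions $\mu$ and $\nu$ per e-fold if and only if $\nu\preceq\mu$.*

Thus the two rates have the same mean and the event horizon fluctuates less, and nothing else constrains their distributions.

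For the existence part we use a theorem of Strassen (1965): if $\nu\preceq\mu$, there is a measurable family of probability measures $\pi_x$, with $\pi_x$ of mean $x$, such that $\mu=\int\pi_x\,d\nu(x)$. We combine it with rapid oscillation, a device familiar from control theory.

**Lemma 1.** *Let $\nu\preceq\mu$ have compact support. There are smooth functions $\xi,y$ on $[0,\infty)$, with bounded first derivatives, such that:*

- *$\xi$ takes values in the convex hull of the support of $\nu$, and $\xi'=0$ outside a set of density zero;*
- *$y\to0$;*
- *$\xi$ has long-run distribution $\nu$, and $\xi+y'$ has long-run distribution $\mu$.*

*Proof.* Choose $x_1,x_2,\dots$ independently with law $\nu$. Apply the strong law of large numbers to the moments of $\delta_{x_j}$ and $\pi_{x_j}$. Almost surely the arithmetic means of these measures converge weakly to $\nu$ and $\mu$, and each $\pi_{x_j}$ is carried by the support of $\mu$. Fix such a sequence. By summation by parts, the means weighted by $j$ have the same limits.

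Divide $[0,\infty)$ into consecutive blocks, the $j$-th of length $j$. Cut the $j$-th block into cells of length $1/j$. On this block put $\xi_0=x_j$, and on each of its cells let $F_0$ be the quantile function of $\pi_{x_j}$, rescaled to the cell. An unfinished block is negligible in the averages, so $\xi_0$ and $F_0$ have long-run distributions $\nu$ and $\mu$.

The bounded function $F_0-\xi_0$ integrates to zero on each cell. Hence its integral from $0$ to $n$ tends to zero. Choose a smooth bounded $g$ such that $g-(F_0-\xi_0)$ is integrable on $[0,\infty)$, and put $y(n)=-\int_n^\infty g$. Obtain $\xi$ from $\xi_0$ by convolution with a fixed mollifier, which changes it only near the ends of the blocks. Then $\xi+y'$ differs from $F_0$ by negligible terms. ∎

*Proof of Theorem 2.* Let $\Phi$ be smooth and convex, and put $\Psi(x)=\int_0^x\Phi'(b)\,db/(1-b)$. By (11),

$$\Phi(\alpha)\ge\Phi(\beta)+\Phi'(\beta)(\alpha-\beta)=\Phi(\beta)-\frac{d}{dn}\Psi(\beta).$$

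Therefore, on every finite interval,

$$\int_{n_1}^{n_2}\Phi(\beta)\,dn\le\int_{n_1}^{n_2}\Phi(\alpha)\,dn+\Big[\Psi(\beta)\Big]_{n_1}^{n_2}.\tag{12}$$

In a regular universe the last term is bounded. Dividing by $n_2$ and passing to the limit gives the required inequality for smooth convex $\Phi$. The general case follows by approximation.

Conversely, let $\nu\preceq\mu$ and take $\xi,y$ from Lemma 1. Define $\beta$ by $1-\beta=(1-\xi)e^{y}$, and define $\alpha$ by (11). Then

$$\beta-\xi\to0,\qquad \alpha=\beta+y'-\frac{\xi'}{1-\xi}.$$

So $\alpha$ is bounded, $1-\beta$ lies between positive constants, and the long-run distributions of $\alpha$ and $\beta$ are $\mu$ and $\nu$. Now set

$$\chi_E=-\eta=\varepsilon\exp\Big(-\!\int_0^n(1-\beta)\,dn\Big),\qquad \chi_A=(1-\beta)\chi_E,\qquad \ln a=\int\mathrm{ct}\,\chi_A\,d\eta,\tag{13}$$

with $dt=a\,d\eta$. Take $\varepsilon$ so small that both radii are below $\pi/2$.

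Then $d\eta=\chi_A\,dn$, both radii tend to zero, and $a\to\infty$. The density $3/(a\,\mathrm{sn}\,\chi_A)^2$ is positive. Finally $d\chi_A/d\eta=\alpha-1$, so by (5) the prescribed $\alpha$ is the function (3) of this universe. The universe is regular and has the required distributions. ∎

Inequality (12) is also useful when the long-run averages vanish. Suppose $k=0$ and $\omega\to-1$. Then $\beta\to0$, and $\Psi\ge0$ for $\Phi(x)=|x|^r$ with $r>1$. From any starting time we obtain

$$\int_N^\infty|\alpha_E|^r\,dN\le\int_N^\infty|\alpha_A|^r\,dN .$$

We next ask how often the event horizon can shrink. Let $q$ be the quantile function of $\mu$, and put

$$f_*(\mu)=\max\Big\{f\in[0,1]:\int_0^f q(r)\,dr\le0\Big\}.\tag{14}$$

This is the usual Hardy–Littlewood quantity associated with the convex order (compare Blackwell and Dubins 1963).

**Lemma 2.** *(a) Let $F$ have long-run distribution $\mu$, and let $\int_{B\cap[0,L]}F$ be bounded above uniformly in $L$. Then the set $B$ has upper density at most $f_*(\mu)$.*

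*(b) If $\mu((-\infty,0))>0$ and $0<f<f_*(\mu)$, there is a measure $\nu\preceq\mu$, carried by at most two points, with $\nu((-\infty,0))\ge f$.*

*Proof.* (a) Let $f>0$ be the upper density and let $b=q(f)$. Average the inequality $1_BF\ge b\,1_B-(b-F)_+$ along a sequence of lengths that realizes $f$. This gives

$$0\ge bf-\int(b-x)_+\,d\mu=\int_0^fq.$$

(b) The integral in (14) is convex in $f$ and initially decreasing, so it is negative on $(0,f_*)$. Place mass $f$ at the mean of $q$ over $(0,f)$, and the remaining mass at its mean over $(f,1)$. Jensen's inequality gives $\nu\preceq\mu$. ∎

**Corollary 2.** *In a regular universe where $\alpha$ has long-run distribution $\mu$, the event horizon shrinks during a fraction at most $f_*(\mu)$ of the e-folds. If $\mu$ is supported in $(-\infty,1)$ and $\mu((-\infty,0))>0$, this bound is optimal. If in addition $\mu$ has positive mean, there is also a universe with this $\mu$ whose event horizon eventually always grows.*

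*Proof.* On $B=\{\beta<0\}$, equation (11) gives $\alpha\le d\ln(1-\beta)/dn$. The integral of the right side over $B\cap[0,L]$ is the change in the positive part of $\ln(1-\beta)$, which is bounded. So Lemma 2(a) applies. Optimality follows from Lemma 2(b) and Theorem 2.

For the last statement, take $\nu$ concentrated at the mean of $\mu$. In the construction $\xi$ is then constant, and $\beta$ tends to a positive limit. ∎

For example, let $\omega=-1.1$ during 10% of the e-folds and $\omega=-0.95$ during the rest. Then $f_*=0.3$. Depending on how the eras are arranged, the event horizon may shrink during almost 30% of the e-folds, or not at all after some time.

### Case III: Horizons without symmetry

Consider any four-dimensional spacetime and a null hypersurface, such as a cosmological or black hole event horizon. Suppose it is smooth along a future complete generator with affine parameter $\lambda\ge1$, tangent $\ell$ and expansion $\theta$. Put

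$$z=\tfrac12\lambda\theta,\qquad Q=\tfrac12\lambda^2R_{\mu\nu}\ell^\mu\ell^\nu .$$

We use $\ln\lambda$ as the clock and denote its derivative by a prime. The quantity $Q$ plays the role of $\alpha$. In a flat universe with constant $-5/3<\omega<-1/3$, it tends to $\alpha/(1+\alpha)^2$.

**Theorem 3.** *Let $Q$ be bounded, with long-run distribution $\mu$.*

*(a) For every concave increasing $\Phi$, the lower long-run average of $\Phi(z-z^2)$ is at least $\int\Phi\,d\mu$.*

*(b) The set where $\theta<0$ has upper density at most $f_*(\mu)$.*

*(c) If $\mu$ is supported in $(-\infty,\frac14)$ and $\mu((-\infty,0))>0$, the bound in (b) is optimal, even among flat FRW event horizons.*

*Proof.* Dropping the shear term from the Raychaudhuri equation gives

$$z'\le z-z^2-Q.\tag{15}$$

For large $|z|$ the right side is below $-z^2/4$. So $z$ is bounded above. It is also bounded below, since a large negative value would drive it to $-\infty$ at finite $\lambda$.

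(a) We may take $\Phi$ smooth. By (15) and concavity,

$$\Phi(Q)\le\Phi(z-z^2)-\Phi'(z-z^2)\,z'.$$

The last term is the derivative of a bounded function, so its long-run average is zero.

(b) On $\{z<0\}$ we have $Q\le-z'$. The integral of $-z'$ over this set is the change in the bounded function $\max(-z,0)$. Lemma 2(a) applies.

(c) Take $f$ and $\nu$ from Lemma 2(b), and $\xi,y$ from Lemma 1. Put

$$\zeta=\tfrac12-\sqrt{\tfrac14-\xi},\qquad z=\zeta-y,\qquad Q=z-z^2-z'.$$

Then $\zeta-\zeta^2=\xi$, and $\zeta$ has the sign of $\xi$. So $Q=\xi+y'-\zeta'+o(1)$ is bounded with distribution $\mu$, and $z<0$ on a set of lower density at least $f$.

It remains to realize $z$ by a horizon. Let

$$R=\exp\int z\,\frac{d\lambda}{\lambda},\qquad I=1+\int_1^\lambda\frac{d\lambda}{R^2}.$$

Since $\limsup z<\frac12$, we have $I\to\infty$. Consider the flat universe with $a=RI$ and $dt=d\lambda/a$. In it $\lambda$ is affine on radial null geodesics, and $\chi_E=\int_\lambda^\infty d\lambda/a^2=1/I$. Hence $R_E=R$ and $\lambda\theta/2=z$. The shear vanishes, so (15) is an equality and the prescribed $Q$ is realized. ∎

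## 4. Thermodynamics of the universe bounded by the horizons

We now return to FRW universes obeying (A1)–(A3). The GSLT requires that $S=S_I+S_h$ should not decrease, where $S_I$ is the entropy of the matter inside the event horizon and $S_h$ that of the horizon.

### Case I: Horizon entropy given by the area

Let $S_h=\mathcal S(R_E)$ be any $C^1$ function with $\mathcal S'>0$. This includes the Bekenstein entropy $8\pi^2R_E^2$ and its Tsallis and Barrow generalizations.

The proper volume inside the horizon obeys $\dot V=3HV-4\pi R_E^2$. The Gibbs equation $T\,dS_I=d(\rho V)+p\,dV$ and energy conservation then give

$$\dot S=\mathcal S'(R_E)\,\dot R_E-\frac{4\pi R_E^2}{T}(\rho+p).\tag{16}$$

The temperature $T$ need not equal any horizon temperature.

**Theorem 4.** *Let $\omega(t_0)>-1$.*

*(a) Suppose the GSLT holds on $[t_0,t_f)$, and $T>0$ whenever $\omega>-1$. Then $\bar\omega\ge-1$ at all times. Nothing need be assumed about the entropy of matter in the phantom eras.*

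*(b) The GSLT holds on $[t_0,t_f)$ for some continuous positive $T$ if and only if $\bar\omega>-1$ at all times. In that case it holds exactly when*

$$T\ge\frac{4\pi R_E^2(\rho+p)}{\mathcal S'\,\dot R_E}.\tag{17}$$

*(c) Under the hypotheses of (a), let $k=0$ and $\omega\le\omega_+$, where $-1<\omega_+<-\frac13$. Then for all $t_1<t_2$,*

$$\frac{\rho(t_2)}{\rho(t_1)}\le\frac{4}{(1+3\omega_+)^2}.\tag{18}$$

*The constant is optimal, even for Bekenstein entropy and $T=H/2\pi$.*

*Proof.* (a) At $t_0$ the GSLT and (16) force $\dot R_E>0$. If $\dot R_E$ later became negative, Corollary 1(b) would give a time with $\dot R_E<0$ and $\omega>-1$. Both terms of (16) are negative at that time, a contradiction. Theorem 1 now gives $\bar\omega\ge-1$.

(b) Suppose the GSLT holds. By (a), $D\ge0$ and $D(t_0)>0$. Insert (6) and $\rho+p=2\alpha/R_A^2$ into (16). On each compact time interval this gives $\alpha\le KD$ for some constant $K$. By (5), $De^{K\eta}$ is non-decreasing there, so $D$ stays positive.

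Conversely, if $\bar\omega>-1$ then $\dot R_E>0$. The right side of (17) is then continuous, and (17) is equivalent to $\dot S\ge0$.

(c) Put $\alpha_+=\frac32(1+\omega_+)$. By (a) and (7), $0\le\beta\le\alpha_+$ and $R_E$ is non-decreasing. Since $R_A=(1-\beta)R_E$,

$$R_A(t_1)\le R_E(t_1)\le R_E(t_2)\le\frac{R_A(t_2)}{1-\alpha_+}.$$

With $\rho=3/R_A^2$, this is (18).

For optimality, take $\mathcal S=8\pi^2R_E^2$ and $T=H/2\pi$. By (8) and (11), equation (16) becomes

$$\dot S=\frac{16\pi^2R_E}{(1-\beta)^2}\frac{d\beta}{dN}.$$

Choose a smooth non-decreasing $\beta(N)$ that rises from a constant $\epsilon>0$ to the constant $\alpha_+$ within $\delta$ e-folds. Build the universe by (11) and (13). The GSLT holds, $\omega(t_0)>-1$, and $\alpha\le\beta\le\alpha_+$.

During the rise, $R_E$ grows by a factor at most $e^\delta$. So $\rho$ grows by a factor at least $e^{-2\delta}(1-\epsilon)^2/(1-\alpha_+)^2$. Letting $\epsilon,\delta\to0$ gives the constant in (18). ∎

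Part (a) excludes every final phantom era, which extends the result of Sadjadi (2007) to all curvatures, entropies and temperatures. It also excludes $\rho\to\infty$, however often the barrier is crossed. Indeed, at late times $d\eta=(1+o(1))R_A\,dN/a$, so $R_A\to0$ would force $R_E\to0$.

Transient phantom eras are allowed, as the examples in (c) show. If $\omega_+=-0.9$, however, they can never raise the density by as much as 39% above an earlier value.

### Case II: Horizon entropy given by the first law

BMC, following Mazumder and Chakraborty (2009), define $S_h$ by the first law and give the matter the temperature $T_h>0$ of the horizon. Their equation (30) is

$$\dot S=\frac{4\pi R_h^2}{T_h}(\rho+p)\dot R_h.\tag{19}$$

For the apparent horizon of an expanding universe this is non-negative by (6). For the event horizon we have the following.

**Theorem 5.** *With the entropy (19), the GSLT on the event horizon fails on every interval in which $1+\omega$ takes both signs. It holds on $[t_0,t_f)$ if and only if the barrier is never crossed there.*

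*Proof.* By (5) and (6), $\dot S$ has the sign of $\alpha D=-\frac12\,d(D^2)/d\eta$. So the GSLT holds on an interval exactly when $|D|$ is non-increasing there. In that case $D$ cannot leave zero after reaching it. Hence $D$ keeps one sign and is monotone, and $\alpha=-dD/d\eta$ cannot take both signs.

Conversely, if $\alpha$ keeps one sign on $[t_0,t_f)$, Theorem 1 shows that $D$ has the same sign. Then $\alpha D\ge0$. ∎

### Case III: Holographic dark energy and dust

As an illustration we take the two-fluid model of BMC, now with any $k$. Let $\rho_D=3c^2/R_E^2$ and $\rho_m\propto a^{-3}$, with no interaction, and consider an expanding solution obeying (A1) and (A2). Energy conservation gives $1+\omega_D=\frac23\alpha_E$. Together with (4), this yields

$$\rho+p=\rho_m+\tfrac23\rho_D\alpha_E,\qquad \frac{R_E^2}{R_A^2}=c^2+\tfrac13\rho_mR_E^2.\tag{20}$$

At late times $\alpha_E<1$, so (A3) holds. Also $\rho_mR_E^2\propto\mathrm{sn}^2\chi_E/a\to0$.

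If $c\ge1$, then $R_E>R_A$ always. So $D$ never vanishes, and it is positive at late times by Corollary 1(a). Hence $\dot R_E>0$ and $\omega>-1$ throughout. The GSLT holds in Case II, and in Case I under (17).

If $c<1$, then $D<0$ at late times. At any zero of $D$, equation (20) gives $\alpha>0$, so there is at most one zero. An initially growing horizon therefore turns around exactly once, and both forms of the GSLT fail just afterwards.

The law (19) is violated precisely when $\omega_D<-1$ and $|1+\omega_D|<\rho_m/\rho_D$. The corresponding inequality for the event horizon in Table II of BMC should therefore be reversed. The threshold $c=1$ goes back to Li (2004) and Huang and Li (2004), and the single turning point for $k=0$ is in Yerokhin (2026).

## 5. Discussion and concluding remarks

The apparent horizon responds to the present value of $\omega$, while the event horizon responds to its future average. Table I summarizes the consequences for an expanding universe.

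**Table I: The two horizons across the phantom barrier**

| | Quintessence era | Phantom era |
|---|---|---|
| Apparent horizon | Grows. | Shrinks. |
| Event horizon | Grows if and only if $\bar\omega>-1$. It can shrink only if a phantom era lies ahead. | Grows if and only if $\bar\omega>-1$. This requires a later quintessence era. |

Suppose a final phantom era begins at $t_c$. Theorem 1 gives $\dot R_E(t_c)<0$, so the event horizon is already shrinking when the apparent horizon turns around. Its turning time $t_*$, if there is one, obeys the equal-area rule

$$\int_{t_*}^{t_c}(1+\omega)\frac{dt}{a}=\int_{t_c}^{t_f}|1+\omega|\,\frac{dt}{a}.$$

The behavior in Fig. IV of BMC, where $R_E$ keeps growing in the phantom era, is possible only if the universe later returns to $\omega>-1$.

Table II gives the thermodynamical conclusions for a universe that starts in a quintessence era.

**Table II: Validity of the GSLT on the event horizon**

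| History | Entropy given by the area | Entropy given by the first law |
|---|---|---|
| $\omega>-1$ always | Holds exactly under (17). | Holds. |
| Crossings, with $\bar\omega>-1$ always | Holds exactly under (17). | Fails around every crossing. |
| $\bar\omega\le-1$ at some time | Fails for every increasing entropy and every continuous $T>0$. | Fails whenever there is a crossing. |

The results of section 3 are geometrical. They hold in any metric theory of gravity if $\omega$ is read as the effective parameter defined by (2). Theorems 4 and 5 also extend to expanding universes with conserved matter and a modified Friedmann equation $\rho=F(R_A^{-2})$, where $F'>0$ is continuous. The reason is that $\rho+p=\frac23F'\alpha/R_A^2$ is still a positive multiple of $\alpha$. The bound (18) then refers to the effective density $3/R_A^2$.

There are three limitations. First, the barrier here is that of the total matter, so a crossing by the DE component alone is not excluded. Second, entropy production in the fluid and horizon entropies that depend on extra fields are not covered. Third, the universes constructed in Theorem 2 have rapidly varying $\omega$. It would be interesting to find which pairs of distributions remain possible when $d\omega/dN$ is bounded.
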